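\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\calE}{\mathcal{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Bx}{\underline{\Box}}
\newcommand{\uRic}{\underline{\mathrm{Ric}}}
\newcommand{\fR}{\mathfrak{R}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diam}{diam}

\title{A sub-Riemannian Bonnet-Myers theorem without equiregularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Lagrangian Bonnet-Myers theorems for general sub-Riemannian manifolds assume that generic minimizing geodesics are ample and equiregular. We remove this assumption from the theorem of Riemannian type, keeping the sharp diameter bound. The result covers all real analytic distributions, all distributions of corank one, and all smooth distributions whose bracket loses rank to infinite order only on a small set. For the diameter estimate, the curvature bound is needed only at regular covectors along long minimizers. We show that in this form the estimate is false for general smooth distributions. We also show that the Hopf fibration is not the only contact sphere of maximal diameter.
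\end{abstract}

\maketitle

\section{Introduction}
Curvature of a sub-Riemannian manifold $(M,\calE,g)$ can be studied through the heat flow, as in \cite{BaGa17}, or through variations of geodesics, following Zelenko and Li \cite{ZeLi09}. In the second, Lagrangian, approach one takes iterated brackets of $\calE$ with the velocity of a geodesic and obtains a flag of subspaces along it. Curvature is defined when this flag exhausts the tangent space and has constant dimensions, that is, when the geodesic is \emph{ample} and \emph{equiregular}. For such geodesics, Barilari and Rizzi \cite{BaRi16} proved a general Bonnet-Myers theorem. Explicit versions are known for contact \cite{ABR17}, 3-Sasakian \cite{RiSi19}, quaternionic contact \cite{BaIv19} and H-type manifolds \cite{BGRV19}, where every non-constant geodesic is ample and equiregular.

For an arbitrary distribution, Grong \cite[Theorem~1.1]{Gro20} expressed the Ricci curvature $\uRic$ of the final box of the Young diagram through an affine connection, and deduced a sharp diameter bound. In addition to completeness, he assumes the following.
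\begin{enumerate}
\item[$(*)$] The endpoints of the ample, equiregular, normal minimizers issuing from some base point are dense in $M$.
\end{enumerate}
This is a global hypothesis on the geodesic flow, and it already fails for the Martinet distribution, see Example~\ref{ex:Martinet}. Our aim is to dispense with it.

We first recall the curvature. Let $\sharp:T^*M\to\calE$ be given by $\langle\sharp p,v\rangle=p(v)$ for $v\in\calE$. Fix a complement $\calA$ of $\calE$ and a connection $\nabla$ on $TM$ that preserves $\calE$ and $g$ and whose torsion satisfies $T(\calE,\calE)\subseteq\calA$. The connection of \cite[(1.1)]{Gro20} is one example. Write $R$ for the curvature of $\nabla$. For a covector $p$ at $x$ with $u=\sharp p\neq0$, put
\[
\Bx_p=\{v\in\calE_x: T(u,v)=0\},\qquad r(p)=\dim\Bx_p .
\]
We call $p$ \emph{regular} if $r$ is constant near $p$. Regular covectors form an open and dense set. Let $\pr$ be the orthogonal projection of $\calE_x$ to $\Bx_p$, and define $J=J_p:\calE_x\to\calE_x$ by $\langle Jv,w\rangle=p(T(v,w))$. If $p$ is regular, there is a unique linear map $C=C_p:\Bx_p\to\Bx_p^\perp\subseteq \calE_x$ with
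\begin{equation}\label{eq:C}
T(u,Cv)=T(Ju,v)-(\nabla_uT)(u,v).
\end{equation}
Then $\uRic(p)$ is the trace over $\Bx_p$ of the quadratic form
\begin{equation}\label{eq:R}
\fR_p(v)=\langle R(u,v)v,u\rangle+p\big((\nabla_vT)(u,v)\big)+\tfrac14|\pr Jv|^2-|Cv|^2-\langle Jv,Cv\rangle .
\end{equation}
For $k>0$, the curvature hypothesis of \cite{Gro20} at the covector $p$ reads
\begin{equation}\label{eq:Rk}
r(p)\geq2\qquad\text{and}\qquad \uRic(p)\geq k\,(r(p)-1)\,|\sharp p|^2 .
\end{equation}

Next we single out the only points that cause difficulty. For $u\in\calE_x$, let $K_u:\calE_x\to T_xM/\calE_x$ be the map induced by the Lie bracket, so that $\Bx_p=\ker K_{\sharp p}$. In local frames, the minors of $K_u$ are polynomials in $u$ whose coefficients are smooth functions of $x$. Let $\rho(x)\geq0$ be the largest $j$ such that some coefficient of some $j\times j$ minor has a non-zero Taylor series at $x$. The \emph{flat locus} is
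\[
\calZ=\{x\in M:\ \rho\text{ is not constant on any neighborhood of }x\}.
\]
It is closed, nowhere dense and independent of $g$. Points where the rank of $K$ drops to finite order do not belong to it. We say that $\calZ$ is \emph{avoidable} if, for a dense set of $p\in T^*M$, the geodesic $\exp(tp)$, $0\leq t\leq1$, does not meet $\calZ$.

\begin{theorem}[Bonnet-Myers theorem without equiregularity]\label{th:Main}
Let $(M,\calE,g)$ be a complete sub-Riemannian manifold of dimension $n$. Assume that the flat locus is avoidable. This holds in each of the following cases.
\begin{enumerate}[\rm (a)]
\item $M$ and $\calE$ are real analytic. The metric $g$ need only be smooth.
\item $\calE$ has corank one.
\item The number $\max_{u\in\calE_x}\rank K_u$ does not depend on $x$.
\item $\calZ$ has zero $(n-1)$-dimensional Hausdorff measure for a Riemannian metric.
\item The geodesic $\exp(tp)$, $0\leq t\leq 1$, is equiregular for a dense set of $p\in T^*M$.
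\end{enumerate}
If \eqref{eq:Rk} holds at every regular covector for some $k>0$, then $M$ is compact, $\pi_1(M)$ is finite and $\diam M\leq\pi/\sqrt k$.
\end{theorem}

Case (e) is the setting of the earlier results. In cases (a)--(d), nothing is assumed about geodesics. In all cases, nothing is assumed about the curvature at non-regular covectors, where it may be undefined. The theorem follows from a stronger statement, the first part of which holds for every smooth distribution.

\begin{theorem}\label{th:Long}
Let $(M,\calE,g)$ be complete, and let $k>0$ and $L\geq\pi/\sqrt k$. Assume that \eqref{eq:Rk} holds at the regular covectors on the extremals of all normal minimizers of length greater than $L$.
\begin{enumerate}[\rm (a)]
\item Any two points at distance greater than $L$ are joined by a minimizer that meets $\calZ$. If $\calZ\neq\emptyset$, every point is within distance $L$ of $\calZ$. In particular, $M$ is compact whenever $\calZ$ is bounded.
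\item If $\calZ$ is avoidable, then $\diam M\leq L$.
\end{enumerate}
\end{theorem}

The condition on $\calZ$ cannot be deleted from part (b).

\begin{theorem}\label{th:Counter}
There is a complete, non-compact, smooth sub-Riemannian manifold of dimension $7$ and corank $2$ that satisfies the assumptions of Theorem~\ref{th:Long} for some $k$ and $L$.
\end{theorem}

One question is left open. We do not know if Theorem~\ref{th:Main}, where \eqref{eq:Rk} is assumed at \emph{all} regular covectors, remains true when $\calZ$ is not avoidable. By Theorem~\ref{th:Counter}, this cannot be proved by using the curvature bound along long minimizers alone.

The bound $\pi/\sqrt k$ is attained by the Hopf fibrations $S^{2m+1}\to\mathbb{CP}^m$, $m\geq2$, see \cite{ABR17,Gro20}. In Proposition~\ref{prop:Spheres} we show that it is also attained by a continuous family of other contact structures on $S^{2m+1}$. Hence Cheng's maximal diameter theorem \cite{Che75} has no direct analogue for $\uRic$.

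Our proof replaces the canonical frame by the second variation of the energy. This classical tool was used in contact geometry by Rumin \cite{Rum94} and Hughen \cite{Hug95}, and index form arguments are used on H-type manifolds in \cite{BGRV19}. The formula \eqref{eq:R} and the rotating frame in Proposition~\ref{prop:Index} come from \cite{Gro20}. The new point is that this part of the canonical frame extends smoothly through the singular times of almost every geodesic that misses $\calZ$, even though the full frame does not exist there.

\medskip
\paragraph{\it Structure of the paper}
Section~\ref{sec:Prelim} contains preliminaries. In Section~\ref{sec:Index} we prove an index inequality that needs neither ampleness nor equiregularity. In Section~\ref{sec:Singular} we carry it through the singular times and prove Theorems~\ref{th:Main} and~\ref{th:Long}. The last two sections contain examples: Theorem~\ref{th:Counter} is proved in Section~\ref{sec:Counter}, and the spheres of maximal diameter are given in Section~\ref{sec:Spheres}. Two lemmas on zeros of finite order are placed in Appendix~\ref{sec:Appendix}.

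\section{Sub-Riemannian geometry}\label{sec:Prelim}
\subsection{Minimizers}
Throughout, $M$ is connected, $\calE\subseteq TM$ is a smooth bracket-generating subbundle, $g=\langle\cdot,\cdot\rangle$ is a smooth metric on $\calE$, and $d$ is the sub-Riemannian distance. We refer to \cite{ABB19} for background. Let $\vec H$ be the Hamiltonian vector field of $H(p)=\frac12|\sharp p|^2$. Its integral curves $\lambda(t)=e^{t\vec H}(p)$ are the \emph{extremals}, and their projections $\gamma(t)=\exp(tp)$ are the \emph{normal geodesics}. A horizontal curve is \emph{abnormal} if it is a critical point of the endpoint map. If $(M,d)$ is complete, then closed balls are compact and $\vec H$ is a complete vector field.

We use the following theorem of Agrachev, which builds on \cite{RiTr05}.

\begin{theorem}[{\cite[Theorem~1 and Lemma~2]{Agr09}}]\label{th:Agrachev}
Let $M$ be complete. Let $\calU$ be the set of covectors $p\in T_x^*M$, $x\in M$, such that $\exp|_{T^*_xM}$ has invertible differential at $p$ and $\exp(tp)$, $0\leq t\leq1$, is the unique minimizer between its endpoints. Then $\calU$ is open in $T^*M$, these minimizers are not abnormal, and their pairs of endpoints are dense in $M\times M$.
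\end{theorem}

In \cite{Agr09}, $g$ is the restriction of a complete Riemannian metric. This is no loss. For endpoints in a given ball, only curves in a larger compact ball matter, and outside that ball any Riemannian extension of $g$ can be enlarged to a complete one.

\subsection{Connections and the final box}
Our conventions are $T(X,Y)=\nabla_XY-\nabla_YX-[X,Y]$ and $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. For horizontal vector fields, $T(X,Y)$ is minus the $\calA$-component of $[X,Y]$, so $\Bx_p=\ker K_{\sharp p}$ as claimed.

Let $\lambda$ be an extremal over $\gamma$, with $u=\dot\gamma=\sharp\lambda\neq 0$, and let $D_t$ be the covariant derivative along $\gamma$. Hamilton's equations take the form
\begin{equation}\label{eq:Ham}
(D_t\lambda)(w)=-\lambda(T(u,w)),\qquad w\in T_{\gamma(t)}M,
\end{equation}
see \cite[Proposition~2.1]{GoGr17}. In particular, $D_tu=-Ju$. Note also that $Ju\perp\Bx_\lambda$, since $\langle Ju,v\rangle=\lambda(T(u,v))$.

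\begin{lemma}\label{lem:C}
Suppose that $r(\lambda(t))$ is constant for $t$ near $t_0$. Then \eqref{eq:C} has a unique solution $C$ at $\lambda(t_0)$. For every smooth section $V$ of $\Bx_\lambda$ near $t_0$, the component of $D_tV$ orthogonal to $\Bx_\lambda$ is $CV$. Furthermore, $\fR_\lambda(u)=0$.
\end{lemma}
\begin{proof}
Near $t_0$, the spaces $\Bx_{\lambda(t)}$ form a smooth bundle, so every $v\in\Bx_{\lambda(t_0)}$ extends to a section $V$. Differentiating $T(u,V)=0$ gives
\[
(\nabla_uT)(u,V)-T(Ju,V)+T(u,D_tV)=0 .
\]
Since $T(u,\cdot)$ is injective on $\Bx_\lambda^\perp$, the first two claims follow. Taking $V=u$ gives $Cu=-Ju$. The first three terms of \eqref{eq:R} vanish for $v=u$, and the last two cancel.
\end{proof}

\begin{remark}
The sign of $C$ in \eqref{eq:C} is the one used in the proof of \cite[Theorem~1.1]{Gro20}. The statement of that theorem prints the opposite sign, for which $\fR_\lambda(u)$ would not vanish.
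\end{remark}

\begin{example}[Martinet distribution]\label{ex:Martinet}
On $\R^3$, take the orthonormal frame $\partial_x$, $\partial_y+x^2\partial_z$, and let $\nabla$ make these fields and $\partial_z$ parallel. Then $T=-2x\,dx\wedge dy\otimes\partial_z$. The rank of $K_u$ is $1$ off the plane $x=0$ and $0$ on it. Thus no geodesic that meets this plane without being contained in it is equiregular, and $(*)$ fails for every base point. On the plane, when $dx(u)\neq0$, the left side of \eqref{eq:C} vanishes but the right side does not. So $\uRic$ is not defined at all covectors. On the other hand, $\rho\equiv1$ and $\calZ=\emptyset$.
\end{example}

\section{The second variation and the final box}\label{sec:Index}
In this section, $\gamma:[0,\ell]\to M$ is a unit speed normal minimizer that is not abnormal. We write $\lambda$ for its extremal and $u=\dot\gamma$.

\subsection{Horizontal variation fields}
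\begin{lemma}\label{lem:Second}
Let $V$ be a smooth vector field along $\gamma$ with $V(0)=V(\ell)=0$ and $V(t)\in\Bx_{\lambda(t)}$ for all $t$. Then
\[
I(V):=\int_0^\ell\Big(|D_tV|^2+\langle JV,D_tV\rangle-\langle R(u,V)V,u\rangle-\lambda\big((\nabla_VT)(u,V)\big)\Big)dt\geq0 .
\]
\end{lemma}
\begin{proof}
We first realize $V$ by a variation of horizontal curves with fixed endpoints. Since $\gamma$ is an embedded arc, $\calE$ has a frame $X_i$ on a neighborhood of it. Write $u=\sum c^iX_i$. For a smooth control $b$, the trajectories from $\gamma(0)$ with controls $c+sb$ have a variation field $V_b$ determined by
\[
D_tV_b-T(u,V_b)=\sum c^i\nabla_{V_b}X_i+\sum b^iX_i,\qquad V_b(0)=0 .
\]
As $T(u,V)=0$, and as $D_tV$ and $\nabla_VX_i$ are horizontal, we have $V=V_b$ for some smooth $b$. Since $\gamma$ is not abnormal and smooth controls are dense in $L^2$, there are smooth $b_1,\dots,b_n$ such that the vectors $V_{b_j}(\ell)$ form a basis of $T_{\gamma(\ell)}M$. By the implicit function theorem, there are smooth functions $\alpha_j(s)$ with $\alpha_j(0)=0$ such that the trajectory $\gamma_s$ with control $c+sb+\sum\alpha_j(s)b_j$ ends at $\gamma(\ell)$. From $V(\ell)=0$ we get $\alpha_j'(0)=0$. Hence this variation has variation field $V$.

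Write $U=\partial_t\gamma_s$, $V=\partial_s\gamma_s$ and $Y=D_sV$. Then $D_sU=D_tV-T(U,V)$, and so
\[
D_s^2U=D_tY-T(U,Y)+R(V,U)V-(\nabla_VT)(U,V)-T(D_sU,V).
\]
The fields $D_sU$ and $D_s^2U$ are horizontal. At $s=0$ we therefore have $\langle D_s^2U,u\rangle=\lambda(D_s^2U)$, and also $D_sU=D_tV$. By \eqref{eq:Ham}, $\lambda(D_tY-T(u,Y))=\frac{d}{dt}\lambda(Y)$. This term integrates to zero, because $Y$ vanishes at both ends. Hence
\[
\frac{d^2}{ds^2}\Big|_{s=0}\frac12\int_0^\ell|U|^2dt=\int_0^\ell\big(|D_tV|^2+\lambda(D_s^2U)\big)dt=I(V).
\]
The left side is non-negative, since $\gamma$ minimizes the energy.
\end{proof}

\subsection{The index inequality}
\begin{proposition}\label{prop:Index}
Assume that there is a smooth subbundle $\calW\subseteq\gamma^*\calE$ of rank $r$ with $\calW(t)=\Bx_{\lambda(t)}$ for all $t$ outside a finite set $F$. Then $\uRic(\lambda(t))$, $t\notin F$, extends smoothly to $[0,\ell]$, and
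\begin{equation}\label{eq:Index}
\int_0^\ell\big((r-1)\dot f^2-\uRic(\lambda(t))f^2\big)dt\geq0
\end{equation}
for every smooth $f$ with $f(0)=f(\ell)=0$. In particular, if \eqref{eq:Rk} holds at $\lambda(t)$ for all $t\notin F$, then $\ell\leq\pi/\sqrt k$.
\end{proposition}
\begin{proof}
By continuity, $u\in\calW\subseteq\Bx_\lambda$ and $Ju\perp\calW$ for all $t$. Let $\pr_\calW$ be the orthogonal projection to $\calW$. Since $J$ is anti-symmetric,
\[
e\mapsto\pr_\calW\big(D_te+\tfrac12Je\big)
\]
is a smooth metric connection on $\calW$, and $u$ is parallel for it. Complete $u$ to a parallel orthonormal frame $u,e_1,\dots,e_{r-1}$. Define smooth functions on $[0,\ell]$ by
\[
\kappa_i=\langle R(u,e_i)e_i,u\rangle+\lambda\big((\nabla_{e_i}T)(u,e_i)\big)-|D_te_i|^2-\langle Je_i,D_te_i\rangle .
\]
We have $\langle e_i,D_te_i\rangle=\langle Je_i,e_i\rangle=0$, so Lemma~\ref{lem:Second} gives
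\begin{equation}\label{eq:Ifei}
0\leq I(fe_i)=\int_0^\ell(\dot f^2-\kappa_if^2)\,dt .
\end{equation}
For $t\notin F$, Lemma~\ref{lem:C} gives $D_te_i=-\frac12\pr Je_i+Ce_i$. Therefore
\[
|D_te_i|^2+\langle Je_i,D_te_i\rangle=-\tfrac14|\pr Je_i|^2+|Ce_i|^2+\langle Je_i,Ce_i\rangle,
\]
which says that $\kappa_i=\fR_\lambda(e_i)$. Since $\fR_\lambda(u)=0$, we get $\sum_i\kappa_i=\uRic(\lambda)$ outside $F$. Summing \eqref{eq:Ifei} over $i$ proves \eqref{eq:Index}. For the last claim, take $f=\sin(\pi t/\ell)$.
\end{proof}

\begin{remark}
An ample geodesic is not abnormal, and along an equiregular geodesic one can take $\calW=\Bx_\lambda$. Thus Proposition~\ref{prop:Index} contains the estimate for the distance from the base point that is obtained from $(*)$ in \cite{Gro20}.
\end{remark}

\section{Geodesics through the singular set}\label{sec:Singular}
In this section $M$ is complete. A function is called \emph{flat} at a point if its Taylor series there is zero.

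\subsection{The flat locus}
A change of frames transforms the coefficients of the $j\times j$ minors of $K_u$ by an invertible smooth matrix, so $\rho$ is well defined. It is bounded, integer valued and lower semicontinuous. Hence it is locally constant on an open and dense set, which is $M\setminus\calZ$. Near a point $x\notin\calZ$, the coefficients of all minors of size $\rho(x)+1$ are flat everywhere, and so they vanish. Consequently,
\begin{equation}\label{eq:RankBound}
\rank K_u\leq\rho(x)\qquad\text{for all $u\in\calE_y$ and all $y$ near $x\notin\calZ$.}
\end{equation}

\begin{proposition}\label{prop:Avoid}
The flat locus is empty in cases {\rm(a)--(c)} of Theorem~\ref{th:Main}, and it is avoidable in cases {\rm(d)} and {\rm(e)}.
\end{proposition}
\begin{proof}
(a) In analytic frames the coefficients of the minors are analytic. Such a function on a connected open set is flat either everywhere or nowhere.

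(b) Clearly $\rho\leq1$. Suppose that $\rho(x)=0$. Then the bracket of two horizontal vector fields is the sum of a horizontal field and a field that is flat at $x$. Such sums then form a Lie algebra whose values at $x$ lie in $\calE_x$. This is impossible, as $\calE$ is bracket-generating.

(c) If the maximal rank is $j$ at every point, then the minors of size $j+1$ vanish identically and $\rho\equiv j$.

(d) Let $\calZ'\subseteq T^*M$ be the set of covectors based at points of $\calZ$. Locally, $[0,1]\times\calZ'$ is contained in $\calZ\times\R^{n+1}$, so it has zero $2n$-dimensional Hausdorff measure. Its image under $(t,q)\mapsto e^{-t\vec H}(q)$ is therefore a null set. This image consists of the covectors whose geodesics meet $\calZ$.

(e) Along an equiregular geodesic, the rank of $K_{\dot\gamma}$ is constant. Let $p$ be a regular covector with an equiregular geodesic; such covectors are dense. Let $N$ be an open neighborhood of $p$ on which the rank has a constant value $j$, and let $t\in[0,1]$. The rank equals $j$ on a dense subset of the open set $e^{t\vec H}(N)$, so the minors of size $j+1$ vanish on that open set. Being polynomials in $u$, they vanish identically near $\exp(tp)$. Since the rank at $e^{t\vec H}(p)$ is $j$, we get $\rho\equiv j$ near $\exp(tp)$. Thus $\exp(tp)\notin\calZ$.
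\end{proof}

\subsection{Extension of the final box}
The set where $K$ loses rank may separate $M$, in which case an open set of geodesics must cross it. The next result shows that, away from $\calZ$, almost all crossings are harmless.

\begin{proposition}\label{prop:Generic}
For almost every $p\in T^*M$ the following holds. If the geodesic of $\lambda(t)=e^{t\vec H}(p)$ misses $\calZ$ for $t\in[0,1]$, then $\lambda(t)$ is regular for all $t$ outside a finite set $F\subseteq[0,1]$, and $\Bx_{\lambda(t)}$, $t\notin F$, extends to a smooth subbundle over $[0,1]$.
\end{proposition}
\begin{proof}
Cover $M\setminus\calZ$ by countably many charts $O$ on which $\rho$ is constant and $\calE$ and $TM/\calE$ have frames. Let $P$ be the set of $q\in T^*O$ with $\sharp q\neq0$, and let $f_1,\dots,f_N$ be the $\rho\times\rho$ minors of $K_{\sharp q}$, viewed as functions on $P$. For $\rho=0$ we take the single function $1$.

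The $f_i$ are not all flat at any point of $P$. Indeed, use the components of $u=\sharp q$ as part of the fiber coordinates, so that $f_i=f_i(x,u)$ is polynomial in $u$. If $f_i$ is flat at $(x,u)$, then each polynomial $\partial_x^\alpha f_i(x,\cdot)$ is flat at $u$, and hence zero. So all coefficients of $f_i$ are flat at $x$. By the definition of $\rho$, this cannot happen for every $i$.

The field $\vec H$ has no zeros on $P$, so Lemma~\ref{lem:Sard} applies to each chart. It follows that almost every $p$ has $\sharp p\neq0$ and the following property: at each time when its geodesic is outside $\calZ$, one of the functions $t\mapsto f_i(\lambda(t))$ is not flat.

Suppose that the geodesic of such a $p$ misses $\calZ$ on $[0,1]$. Then $\rho$ is constant along it. By \eqref{eq:RankBound} and Lemma~\ref{lem:Kernel}, the rank of $K_{\dot\gamma(t)}$ equals $\rho$ outside a finite set $F$, and its kernel extends smoothly. For $t\notin F$, the rank is at least $\rho$ near $\lambda(t)$ by semicontinuity, and at most $\rho$ by \eqref{eq:RankBound}. So $\lambda(t)$ is regular.
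\end{proof}

\subsection{Proof of the Bonnet-Myers theorems}
\begin{proof}[Proof of Theorem~\ref{th:Long}]
Let $\calU_L$ be the open set of $p\in\calU$ with $|\sharp p|>L$. We claim that the geodesic $\exp(tp)$, $0\leq t\leq1$, meets $\calZ$ for \emph{every} $p\in\calU_L$.

Since $\calZ$ is closed, the covectors in $\calU_L$ whose geodesics miss $\calZ$ form an open set. If this set were non-empty, it would contain a covector $p$ satisfying the conclusion of Proposition~\ref{prop:Generic}. Its geodesic is a normal minimizer of length $\ell>L$ and is not abnormal. After passing to unit speed, Proposition~\ref{prop:Index} gives $\ell\leq\pi/\sqrt k\leq L$. This contradiction proves the claim.

(a) Let $d(x,y)>L$. By Theorem~\ref{th:Agrachev}, there are $p_j\in\calU_L$ whose geodesics have endpoints converging to $x$ and $y$. These minimizers have bounded speed, lie in a compact ball and meet $\calZ$. A subsequence converges uniformly to a minimizer from $x$ to $y$, which meets the closed set $\calZ$.

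If $\calZ\neq\emptyset$ and $d(x,\calZ)>L$, choose $y$ with $L<d(x,y)<d(x,\calZ)$. No minimizer from $x$ to $y$ can meet $\calZ$, a contradiction. Hence $M$ is bounded if $\calZ$ is bounded or empty, and it is then compact by completeness.

(b) If $\calZ$ is avoidable, the claim forces the open set $\calU_L$ to be empty. By Theorem~\ref{th:Agrachev} and the continuity of $d$, we get $\diam M\leq L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Main}]
Cases (a)--(e) are covered by Proposition~\ref{prop:Avoid}. Theorem~\ref{th:Long}~(b) with $L=\pi/\sqrt k$ gives the diameter bound, and compactness follows. The universal cover of $M$, with the lifted structure, is complete and satisfies \eqref{eq:Rk} at its regular covectors. Its flat locus is the preimage of $\calZ$, which is avoidable because geodesics lift. So the universal cover is compact as well, and $\pi_1(M)$ is finite.
\end{proof}

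\section{A non-compact example with a flat locus}\label{sec:Counter}
We now prove Theorem~\ref{th:Counter}. The idea is to switch one constraint on and off periodically. The space $\Bx$ then alternates between two dimensions, and we arrange for the trace of the curvature to be positive in both phases.

\subsection{Construction}
Choose smooth $2\pi$-periodic functions $a>0$, $b$ and $\Phi$ of $s\in\R$ as follows. Let $b=10+\cos s$, and let $a=\sin(s/2)$ on $[\frac\pi4,\frac{7\pi}4]$. Let $\Phi=\exp\big(-1/(\frac{\pi^2}9-s^2)\big)$ for $|s|<\frac\pi3$, and let $\Phi=0$ on $[\frac\pi3,\frac{5\pi}3]$. Put $\phi=\Phi'$. Then
\begin{equation}\label{eq:ab}
-\frac{b''}{b}\geq\frac1{21}\ \text{ on }\big[-\tfrac\pi3,\tfrac\pi3\big],\qquad
-\frac{a''}{a}-\frac{b''}{b}\geq\frac14-\frac19>\frac1{21}\ \text{ on }\big[\tfrac\pi3,\tfrac{5\pi}3\big].
\end{equation}
Give $B=\R\times(\R/\mathbb Z)^2$ the metric $ds^2+a^2dx^2+b^2dy^2$. Let $G$ be the Engel group, with left invariant fields $X_1,X_2,Y,W$ whose only non-zero brackets are $[X_1,X_2]=Y$ and $[X_1,Y]=W$. Let $\Gamma\subseteq G$ be a cocompact lattice. On $M=B\times(\Gamma\backslash G)$, define $\calE=\calE_1\oplus\calE_2$ by the orthonormal frames
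\[
\calE_1:\quad\partial_s,\quad a^{-1}(\partial_x+\Phi W),\quad b^{-1}\partial_y;\qquad\qquad\calE_2:\quad X_1,\quad X_2 .
\]
This distribution is bracket-generating. The structure is invariant under $s\mapsto s+2\pi$ with compact quotient, so $M$ is complete. It is not compact. The flat locus is $\{s\equiv\pm\frac\pi3 \bmod 2\pi\}$.

\subsection{Curvature}
Identify $\calE_1$ with the pullback of $TB$. Let $\nabla$ be the pullback of the Levi-Civita connection on $\calE_1$, with $X_1,X_2,Y,W$ parallel. Write $v=v_1+v_2$ for $v\in\calE_1\oplus\calE_2$, and put $\omega=ds\wedge dx$. Then
\[
T(v,w)=-\phi\,\omega(v_1,w_1)W-\det(v_2,w_2)Y,\qquad v,w\in\calE .
\]
Moreover, $\nabla T=-\nabla(\phi\omega)\otimes W$, and $R$ is the pullback of the curvature of $B$.

Let $p$ be a regular covector with $|u|=1$ and $ds(u)\neq0$, and write $\mu=p(W)$. Regularity forces $u_2\neq0$. It also forces either $\phi(s)\neq0$ or $\phi\equiv0$ near $s$. We have $\Bx_p=(\Bx_p\cap\calE_1)\oplus\R u_2$, and $J$ and $C$ respect the splitting of $\calE$. As $Cu_2=-Ju_2$, we get $\fR_p(u_2)=0$. There are two cases.

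If $\phi\equiv0$ near $s$, then $r(p)=4$ and $\uRic(p)$ is the Ricci curvature of $B$ evaluated on $(u_1,u_1)$. For $u_1=\pm\partial_s$, this Ricci curvature is $-a''/a-b''/b$.

If $\phi(s)\neq0$, then $r(p)=3$ and $\Bx_p\cap\calE_1=\ker\omega(u_1,\cdot)$. For $v$ in this kernel and $w,w'\in\calE_1$, the terms containing $d\phi$ drop out, and we have
\begin{gather*}
\langle Jw,w'\rangle=-\mu\phi\,\omega(w,w'),\qquad p\big((\nabla_vT)(u,v)\big)=-\mu\phi\,(\nabla_v\omega)(u_1,v),\\
\omega(u_1,Cv)=\omega(Ju_1,v)-(\nabla_{u_1}\omega)(u_1,v).
\end{gather*}
These formulas make sense for every $s$. They express $\uRic(p)$ as a function $\Psi(s,u_1,\mu)$ that is periodic in $s$ and continuous wherever $ds(u_1)\neq0$. Since $\nabla_{\partial_s}\omega=-(a'/a)\omega$, both $J$ and $C$ vanish for $u_1=\pm\partial_s$ and $\mu=0$. Hence $\Psi(s,\pm\partial_s,0)=-b''/b$.

By \eqref{eq:ab} and uniform continuity, there is an $\varepsilon\in(0,1)$ such that $\uRic(p)\geq\frac1{25}$ at every regular unit covector with
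\begin{equation}\label{eq:eps}
1-ds(u)^2<\varepsilon,\qquad|\mu|<\varepsilon .
\end{equation}
As $r(p)\in\{3,4\}$, the bound \eqref{eq:Rk} holds at these covectors with $k=\frac1{75}$.

\subsection{Proof of Theorem~\ref{th:Counter}}
It remains to show that \eqref{eq:eps} holds along every sufficiently long unit speed normal minimizer. Let $\ell$ be its length and $\lambda$ its extremal.

The fields $\partial_x$, $\partial_y$ and $W$ commute with the frame of $\calE$, and $X_1,X_2$ commute with the frame of $\calE_1$. Hence $p_x=\lambda(\partial_x)$, $p_y=\lambda(\partial_y)$, $\mu$ and $|u_2|$ are constant along $\lambda$. We have
\[
1-\dot s^2=\Theta(s):=|u_2|^2+a^{-2}(p_x+\mu\Phi)^2+b^{-2}p_y^2 .
\]
By periodicity and compactness, the slices $\{s=\text{const}\}$ have $d$-diameter at most some constant $c_0$. Following the flow of $\partial_s$, we obtain $d(q,q')\leq|s(q)-s(q')|+c_0$ for all $q,q'\in M$. So along the minimizer, $s$ covers an interval of length at least $\ell-c_0$. Since $|\dot s|\leq1$,
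\[
\Big\lfloor\frac{\ell-c_0}{2\pi}\Big\rfloor\int_0^{2\pi}\Theta\,ds\leq\int_0^\ell(1-\dot s^2)\,dt\leq2\int_0^\ell(1-|\dot s|)\,dt\leq2c_0 .
\]
As $\Phi$ is not constant, $\int_0^{2\pi}\Theta\,ds$ is a positive definite quadratic form in $(|u_2|,p_x,p_y,\mu)$. These four constants therefore tend to zero as $\ell\to\infty$, uniformly over all such minimizers. Thus \eqref{eq:eps} holds at all times once $\ell$ exceeds some $L\geq\pi/\sqrt k$. \qed

\begin{remark}
This manifold does not satisfy \eqref{eq:Rk} at all regular covectors. In the region where $\phi\equiv0$, we have $\uRic(p)\to0$ as $u_1\to0$. So it does not settle the open question in the introduction.
\end{remark}

\section{Contact spheres of maximal diameter}\label{sec:Spheres}
Let $m\geq2$, and let $A=i\,\mathrm{diag}(a_0,\dots,a_m)$ with $a_j>0$ act on $\mathbb C^{m+1}$. On the unit sphere $S^{2m+1}$, consider the Killing field $\xi_x=Ax$. Give the contact distribution $\calE_A=\xi^\perp$ the restriction $g$ of the round metric. If all $a_j$ are equal, this is the structure of the Hopf fibration.

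\begin{proposition}\label{prop:Spheres}
If all $a_j$ are sufficiently close to $1$, then $(S^{2m+1},\calE_A,g)$ satisfies \eqref{eq:Rk} with $k=1$ at every covector with $\sharp p\neq 0$, and it has diameter exactly $\pi$. Unless all $a_j$ are equal, no diffeomorphism takes it to the Hopf structure.
\end{proposition}
\begin{proof}
For horizontal fields $X$ and $Y$, let $\nabla_XY$ be the horizontal part of the Euclidean derivative. Put $\nabla_\xi Y=[\xi,Y]$ and $\nabla\xi=0$. With $\omega(v,w)=\langle Av,w\rangle$, we have $T(v,w)=2|\xi|^{-2}\omega(v,w)\xi$ on $\calE_A$. Hence $\Bx_p=\calE_A\cap\ker\omega(u,\cdot)$ and $r\equiv2m-1$.

On horizontal vectors, $R$ is the curvature of the local quotient by $\xi$. O'Neill's formula \cite{ONe66} thus gives $\langle R(u,v)v,u\rangle=|u|^2|v|^2-\langle u,v\rangle^2$ for $v\in\Bx_p$.

The Euclidean derivative of a horizontal field $Y$ in a horizontal direction $w$ is $\nabla_wY-\langle w,Y\rangle x-|\xi|^{-2}\omega(w,Y)\xi$. Also, $\omega(x,\cdot)$ vanishes on $\calE_A$. Therefore
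\[
(\nabla_w\omega)(u,v)=-|\xi|^{-2}\big(\omega(w,u)\omega(\xi,v)+\omega(w,v)\omega(u,\xi)\big).
\]
For $v\in\Bx_p$ this vanishes when $w=u$ and when $w=v$. So $(\nabla_uT)(u,v)=(\nabla_vT)(u,v)=0$. It follows that $C$, like $J$, is linear in $c=2|\xi|^{-2}p(\xi)$. For $|u|=1$ we obtain
\[
\uRic(p)=(2m-2)+c^2q(A,x,u),
\]
where $q$ is continuous.

If all $a_j=1$, then $J=ci$ and $C$ vanishes on $\Bx_p\cap u^\perp$, so $q=\frac14(2m-2)>0$. By compactness, $q>0$ for all nearby $A$. This proves \eqref{eq:Rk}, and Theorem~\ref{th:Main} gives $\diam\leq\pi$. The opposite inequality holds because $d$ dominates the round distance.

Finally, the ratios of the eigenvalues of $\omega|_{\calE_A}$ with respect to $g$ are invariants of the structure. At the $j$-th coordinate vector, these eigenvalues are $\pm ia_l$ for $l\neq j$. For the Hopf structure they all have the same modulus. As $m\geq2$, this happens for every $j$ only if all $a_l$ are equal.
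\end{proof}

\appendix
\section{Zeros of finite order}\label{sec:Appendix}
\subsection{Order of contact with a flow}
The next lemma combines Sard's theorem with the classical observation that the zeros of finite order of a smooth function lie in countably many hypersurfaces.

\begin{lemma}\label{lem:Sard}
Let $X$ be a complete vector field on a manifold $Q$, without zeros on an open set $P\subseteq Q$. Let $f_1,\dots,f_N\in C^\infty(P)$, and assume that at no point of $P$ are they all flat. Then the union of the integral curves of $X$ that meet
\[
S=\{q\in P:\ X^jf_i(q)=0\text{ for all $i$ and all }j\geq0\}
\]
has measure zero in $Q$.
\end{lemma}
\begin{proof}
Cover $P$ by countably many flow boxes $(-\delta,\delta)\times\Omega$ with coordinates $(\tau,y)$ and $X=\partial_\tau$. It suffices to show that, in each box, the projection $S'$ of $S$ to $\Omega$ is a null set. Indeed, the corresponding integral curves make up the image of $\R\times S'$ under a smooth map between manifolds of equal dimension.

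Let $q\in S$, and choose $f=f_i$ that is not flat at $q$. Take a multi-index $\alpha$ of minimal length such that $\partial_\tau^j\partial_y^\alpha f(q)\neq0$ for some $j$. Since $q\in S$, we have $\alpha\neq0$, so we can write $\partial_y^\alpha=\partial_{y_l}\partial_y^\beta$. Put $h=\partial_\tau^j\partial_y^\beta f$. By minimality,
\[
h(q)=0,\qquad\partial_\tau h(q)=0,\qquad\partial_{y_l}h(q)\neq0 .
\]
Thus $q$ lies on the smooth hypersurface $\{h=0,\ \partial_{y_l}h\neq0\}$, and it is a critical point of the projection of this hypersurface to $\Omega$. There are countably many choices of $h$ and $l$, so $S'$ is null by Sard's theorem.
\end{proof}

\subsection{Extension of kernels}
\begin{lemma}\label{lem:Kernel}
Let $K(t)$, $t\in[0,1]$, be a smooth family of maps of rank at most $\rho$ between two vector bundles over $[0,1]$. Assume that at each $t$, some $\rho\times\rho$ minor is not flat. Then $K(t)$ has rank $\rho$ outside a finite set $F$, and $\ker K(t)$, $t\notin F$, extends to a smooth subbundle over $[0,1]$.
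\end{lemma}
\begin{proof}
We may assume that $\rho\geq1$. An extension is unique by continuity, so we can work near one point $t_0$. Choose rows $k_1,\dots,k_\rho$ of $K$ whose wedge product is not flat at $t_0$. Then
\[
k_1\wedge\dots\wedge k_\rho=(t-t_0)^j\sigma(t),
\]
with $\sigma$ smooth and $\sigma(t_0)\neq0$. For $t\neq t_0$ close to $t_0$, these rows are a basis of the row space. Hence $K(t)$ has rank $\rho$, the form $\sigma(t)$ is decomposable, and $\ker K(t)=\{v:\iota_v\sigma(t)=0\}$.

Decomposability is a closed condition, so $\sigma(t_0)$ is a non-zero decomposable form as well. The map $v\mapsto\iota_v\sigma(t)$ therefore has constant rank $\rho$ near $t_0$, and its kernel is the required extension. The points of $F$ are isolated, so $F$ is finite.
\end{proof}

\end{document}
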